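\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,jheppub}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sg}{\mathsf{g}}

\begin{document}

\title{JT gravity on any extremal throat and near-extremal thermodynamics for rotating perturbations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive the Jackiw-Teitelboim (JT) equations on the $AdS_2$ throat of an arbitrary compact extremal horizon, in any dimension and in any diffeomorphism invariant metric theory of gravity. No ansatz is made. For every linear perturbation, including time dependent and non-axisymmetric ones with matter sources, the change in the Wald entropy of the transverse sections obeys the dilaton equation exactly. In Einstein gravity every JT solution conversely lifts to the higher dimension over a causal diamond. It follows that JT gravity at temperature $T_H/(1-\mu\cdot\Ll)$ gives the near extremal thermodynamics of any smooth family of rotating black holes with $\delta J_i=\Ll_i\,\delta M$ and $\mu\cdot\Ll<1$, with a coupling computed from the extremal solution alone. For Kerr-$AdS_D$ with arbitrary spins this coupling is $C=(M-\mu\cdot J)/(\ell^{-2}+|\mu|^2)$ for all $D\geq4$. We also prove that the extremal mass of Kerr-$AdS_D$ has a negative definite Hessian in the spins. This extends the thermodynamics uniformly to the threshold $\mu\cdot\Ll=1$, where the excess mass becomes linear in $T_H$.}

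\maketitle

\section{Introduction}

A black hole close to extremality develops a long $AdS_2$ throat, and its low energy behaviour is controlled by the way the symmetries of this throat are broken. The breaking is described by Jackiw-Teitelboim (JT) gravity. The Schwarzian boundary mode of this theory gives an entropy linear in the temperature and a maximal Lyapunov exponent \cite{AP,Jensen,MSY,EMV}. For spherically symmetric black holes the JT model follows from an s-wave reduction \cite{Nayak}. That reduction has recently been applied to higher curvature theories \cite{Bueno} and to collapsing charged shells \cite{TW}.
\\\\
Rotation raises a new question, because in-falling matter changes the angular momenta along with the mass. Motivated by scrambling due to rotating shockwaves \cite{MP4,MP5}, Poojary \cite{Poojary} studied departures from extremality with
\be
\Delta J_i=\Ll_i\,\Delta M
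\label{ensemble}
\ee
for Kerr-$AdS_4$ and for Kerr-$AdS_5$ with equal extremal spins, after treating BTZ in \cite{PoojaryBTZ}. He found that a JT model, denoted JT$_\Ll$, accounts for the excess mass and entropy if the throat has temperature
\be
T_H^{(2)}=\frac{T_H}{\sigma},\qquad \sigma\equiv1-\mu_0\cdot\Ll>0 .
\label{T2}
\ee
Here $\mu_{0i}$ are the extremal angular velocities. His 2d action comes from inserting an ansatz in the Einstein-Hilbert action, and the slope of the dilaton is taken from the area of the near extremal horizon. The resulting excess mass diverges as $\sigma\to0$.
\\\\
At fixed charges more is known. Moitra, Sake, Trivedi and Vishal \cite{Moitra} gave a general argument, based on dimensional reduction, that JT gravity reproduces the low temperature free energy. The nAttractor mechanism \cite{Larsen} obtains the specific heat from the extremal solution; for rotating black holes it was proposed and tested in \cite{HLL}, with its justification left open. The one-loop $\frac32\log T_H$ term has been shown to be universal in four, five and six dimensions \cite{PZZ}. The local dilaton equation of a rotating black hole, however, has been extracted from the field equations one background at a time. This was done for equal spins in five dimensions \cite{CLP,CPTV}, for Kerr \cite{CG,CGSSY,Cardenas}, for Kerr-$(A)dS_4$ \cite{MT}, and most recently for Kerr-Newman-$AdS_4$ \cite{LPZ}. These derivations isolate particular axisymmetric modes by a truncation, an ansatz or the Teukolsky formalism.
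\\\\
One may therefore ask whether the JT equations hold on every throat and for every perturbation, and what they imply for \eqref{ensemble}. In this paper we obtain the following results.
\begin{enumerate}
\item On any $AdS_2$ throat with compact sections, in any diffeomorphism invariant metric theory, every linear perturbation obeys the sourced JT equations \eqref{JT} exactly. The dilaton is the change in the Wald entropy of a section. In Einstein gravity, every solution of these equations on a causal diamond comes from a smooth higher dimensional perturbation.
\item For any smooth family of black holes with such a throat, the Schwarzian coupling $C$ is a radial derivative on the extremal solution, \eqref{Cdef}. With this input alone, JT$_\Ll$ at the temperature \eqref{T2} gives the leading $\Delta\cS$ and $\Delta M$ for every $\Ll$ with $\sigma>0$.
\item For Kerr-$AdS_D$ with any $D\geq4$ and any extremal spins,
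\be
C=\frac{M_0-\mu_0\cdot J_0}{\ell^{-2}+|\mu_0|^2}>0,\qquad
K\equiv-\Ll_i\Ll_j\frac{\partial^2M_{ext}}{\partial J_i\partial J_j}>0\quad{\rm for}\ \Ll\neq0 .
\label{CK}
\ee
With $\kappa=2\pi T_H$, the positive excess mass is
\be
\Delta M=\frac{C\kappa^2}{\sigma+\sqrt{\sigma^2+CK\kappa^2}}\,\big(1+\cO(\kappa)\big),
\label{uniform}
\ee
uniformly for bounded $\Ll$ with $\sigma\geq0$. The results of \cite{Poojary} are the regime $\sigma^2\gg CK\kappa^2$ of two special cases.
\end{enumerate}
The first result builds on three earlier ideas. Hajian, Seraj and Sheikh-Jabbari \cite{HSS1,HSS2} observed that every section of the throat is a bifurcation surface. For source-free perturbations they related its entropy variation to the $SL(2,\mathbb{R})$ charges (eq.~(3.15) of \cite{HSS2}), and then imposed conditions that make these charges vanish. The Killing vectors of the throat were labelled by JT dilatons in \cite{CGSSY}. Trading a family of first laws for a local field equation is familiar from \cite{Faulkner}. We keep the charges, allow arbitrary sources, and differentiate along $AdS_2$.
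\\\\
The plan is as follows. Subsection \ref{sec:review} fixes our JT conventions. Section \ref{sec:general} treats a general horizon: the near horizon limit, then the JT equations, then the thermodynamics. Section \ref{sec:kerr} applies this to Kerr-$AdS_D$, and section \ref{sec:disc} contains a discussion. The lifting of JT solutions and the sign of $K$ are proved in appendices \ref{app:lift} and \ref{app:concave}.

\subsection{Review of the JT model with a gauge field}
\label{sec:review}

We use Lorentzian signature and normalize the dilaton $\Phi$ as an entropy. Since the angular momentum will vary, we keep a gauge field with $dA=\mathcal{F}\epsilon$, where $\epsilon$ is the volume form:
\be
I=\int d^2x\sqrt{-g}\left[\frac{\Phi}{4\pi}\left(R_{(2)}+2\right)+q\,(\mathcal{F}-1)\right]+I_m,\qquad
\delta I_m=\int d^2x\sqrt{-g}\left(\tfrac12t^{ab}\delta g_{ab}+j^a\delta A_a\right).
\ee
Varying $\Phi$ and $q$ gives $R_{(2)}=-2$ and $dA=\epsilon$. We solve these in ingoing coordinates,
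\be
g_{ab}dx^adx^b=-(R^2-\rho^2)\,dv^2+2\,dv\,dR,\qquad A=(R-\rho)\,dv,\qquad \epsilon_{Rv}=\epsilon^{vR}=1 .
\label{ads2}
\ee
Varying $g_{ab}$ and $A_a$ gives what we call the JT equations,
\be
\nabla_a\nabla_b\Phi-g_{ab}\nabla^2\Phi+g_{ab}\,(\Phi-2\pi q)=-2\pi\,t_{ab},\qquad \partial_aq=\epsilon_{ab}\,j^b .
\label{JT}
\ee
Without sources $q$ is constant and $f=\Phi-2\pi q$ obeys
\be
\nabla_a\nabla_bf=g_{ab}f .
\label{feq}
\ee
The solutions of \eqref{feq} are the linear combinations of the three embedding coordinates of $AdS_2$. The value and gradient of $f$ at any one point can be chosen freely, and they determine $f$. If $f$ does not depend on $v$, the $vR$ component of \eqref{feq} reads $Rf'=f$. The stationary solutions and their thermodynamics \cite{MSY} are therefore
\be
\Phi=2\pi q+\phi_\partial R,\qquad T^{(2)}_H=\frac{\rho}{2\pi},\qquad \Delta\cS=\Phi|_{R=\rho},\qquad M^{(2)}=\frac{\phi_\partial\,\rho^2}{4\pi}.
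\label{JTthermo}
\ee

\section{General extremal horizons}
\label{sec:general}

Consider a diffeomorphism invariant Lagrangian built from the metric, the curvature and its covariant derivatives. For a closed spacelike surface of codimension two, $\cS$ will denote Wald's entropy functional \cite{IW}. In Einstein gravity $\cS={\rm Area}/4G_N$.

\subsection{Near horizon limits}
\label{sec:limits}

Take a family of stationary black holes with commuting rotations $\partial_{\varphi_i}$. The horizon is generated by $\chi=\partial_t+\mu_i\partial_{\varphi_i}$, has surface gravity $\kappa$, and has a closed, connected, oriented section $H$ with coordinates $y^\alpha$. Choose coordinates regular on the future horizon $\hat r=0$, with $\chi=\partial_{\hat v}$ and with $\partial_{\varphi_i}$ fixed vector fields on $H$. Since $\chi$ is normal to the horizon and $\nabla(\chi^2)=-2\kappa\chi$ there, the metric has the form
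\be
\begin{split}
ds^2={}&\Gamma\left[-(2\kappa\hat r+B\hat r^2)\,d\hat v^2+2\,d\hat v\,d\hat r\right]
+\gamma_{\alpha\beta}(dy^\alpha+\hat rX^\alpha d\hat v)(dy^\beta+\hat rX^\beta d\hat v)\\
&+d\hat r\,(Z\,d\hat r+2Z_\alpha dy^\alpha).
\end{split}
\label{family}
\ee
We call the family \emph{smooth} if the following two conditions hold.
\begin{itemize}
\item[(a)] Near an extremal member $(0,J_0)$ it is labelled by $\kappa\geq0$ and the Komar angular momenta $J_i$. The coefficients in \eqref{family} are smooth in $(\hat r,y,\kappa,J)$. The mass and the $\mu_i$ are smooth in $(\kappa,J)$ and obey the first law $dM=T_H\,d\cS+\mu\cdot dJ$.
\item[(b)] On the horizon of the extremal member $B=1$, and $X$ equals $k=k_i\partial_{\varphi_i}$ with constant $k_i$.
\end{itemize}
Condition (b) says that the extremal member has the usual $AdS_2$ throat, whose generality is the subject of \cite{KLR,DL}. It also fixes the normalization of $\hat r$. We verify both conditions for Kerr-$AdS_D$ in section \ref{sec:kerr}.
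\\\\
For constants $\cA>0$, $\rho\geq0$ and $\dot J_i$ we scale
\be
\hat r=\lambda\cA\,(R-\rho),\qquad \hat v=\frac{v}{\lambda\cA},\qquad \kappa=\lambda\cA\,\rho,\qquad J=J_0+\lambda\dot J+\cO(\lambda^2).
\label{limit}
\ee
The metric \eqref{family} is then smooth in $\lambda$ and equals $\bar\sg+\lambda h+\cO(\lambda^2)$, where
\be
\bar\sg=\Gamma(y)\,g_{ab}dx^adx^b+\gamma_{\alpha\beta}(y)\,(dy^\alpha+k^\alpha A)(dy^\beta+k^\beta A),
\label{throat}
\ee
with $g_{ab}$ and $A$ as in \eqref{ads2}. The field equations hold for every $\lambda$. Hence $\bar\sg$ is a solution, and $h$ solves the linearized equations.

\subsubsection{Dependence on $\Ll$}

The limit of \cite{Poojary} scales the time $\tau=t-\Ll\cdot\varphi$, which is adapted to null geodesics of specific angular momenta $\Ll_i$. In terms of the co-rotating angles $z_i=\varphi_i-\mu_it$,
\be
\lambda\tau=\lambda\,(1-\mu\cdot\Ll)\,t-\lambda\,\Ll\cdot z .
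\ee
The last term disappears as $\lambda\to0$. In ingoing coordinates this limit is thus \eqref{limit} with $\cA=\sigma$. The throat \eqref{throat} does not depend on $\cA$, so unlike \cite{Poojary} we regard it as one geometry for all $\Ll$. The dependence on $\Ll$ lies in the unit of throat time and in the size of $h$.

\subsection{The JT equations}
\label{sec:JT}

In this subsection $\bar\sg$ is any solution of the form \eqref{throat}, with $k$ a Killing vector of $\gamma$ that preserves $\Gamma$. It need not arise from a black hole. The perturbation $h_{MN}$ is any smooth symmetric tensor, and $T_{MN}$ is the source that the linearized field equations assign to it. In Einstein gravity this means $\delta(G_{MN}+\Lambda\sg_{MN})=8\pi G_NT_{MN}$.
\\\\
Let $H_x$ be the copy of $H$ over the point $x$ of $AdS_2$. The vectors $D_a=\partial_a-A_ak$ are normal to $H_x$ and satisfy $\bar\sg(D_a,D_b)=\Gamma g_{ab}$. We define the 2d fields
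\be
\Phi=\delta\cS[H_x],\qquad q=\delta J_k[H_x],\qquad
t_{ab}=\oint_{H_x}\!\!\sqrt\gamma\;T(D_a,D_b),\qquad j_a=\oint_{H_x}\!\!\sqrt\gamma\;T(D_a,k),
\label{dict}
\ee
where $J_k$ is the Komar angular momentum of the fixed vector $k$. In Einstein gravity $\Phi=\frac{1}{8G_N}\oint\sqrt\gamma\,\gamma^{\alpha\beta}h_{\alpha\beta}$. We now show that \emph{the fields \eqref{dict} obey \eqref{JT} for every $h$}.
\\\\
For a Killing vector $\xi$ of $\bar\sg$, consider the Iyer-Wald charge
\be
Q_\xi(x)=\oint_{H_x}\big(\delta\mathbf{Q}[\xi]-\xi\cdot\mathbf{\Theta}\big),\qquad
\mathbf{Q}[\xi]=\mathbf{W}_M\xi^M+\mathbf{X}^{MN}\nabla_{[M}\xi_{N]} .
\ee
Here $\mathbf Q$ is the Noether charge form and $\mathbf\Theta$ is the symplectic potential evaluated on $h$. The charge is linear in $\xi$. Since $k$ is tangent to $H_x$, the form $k\cdot\mathbf\Theta$ does not contribute and $Q_k=-q$. We use two standard properties of these charges, both valid for arbitrary $h$.
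\begin{itemize}
\item \emph{Gauss law} \cite{IW,IW2}. For a spacelike slab with future unit normal $u$, the charge on the outer boundary minus the charge on the inner boundary is $\int T(u,\xi)$.
\item \emph{Entropy as boost charge} (\cite{IW}, proof of Theorem 6.1). Suppose a Killing vector $\zeta$ vanishes on the surface and acts on its normal planes as the unit boost, future directed on the outer side. Then $Q_\zeta=\delta\cS/2\pi$.\footnote{Only the $\mathbf X$ term survives where $\zeta=0$, and $\cS$ is $2\pi$ times the integral of $\mathbf X^{MN}$ contracted with the binormal. The variations of $\nabla_{[M}\zeta_{N]}$ and of the binormal differ only in their mixed normal-tangent components. By boost invariance the background $\mathbf X^{MN}$ has no such components.}
\end{itemize}
Apply the Gauss law to the slab over a spacelike curve in $AdS_2$ with outward unit tangent $s^a$. Its unit normal is $\Gamma^{-1/2}\epsilon^{ab}s_bD_a$ and its volume element is $\sqrt{\Gamma\gamma}$, so the warp factor cancels. The vectors $s^a$ span the tangent plane, and therefore
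\be
\partial_bQ_\xi=\epsilon^a{}_b\oint_{H_x}\!\!\sqrt\gamma\;T(D_a,\xi).
\label{gauss}
\ee
For $\xi=k$ this reads $-\partial_bq=\epsilon^a{}_b\,j_a$, which is the second equation of \eqref{JT}.
\\\\
Next, each solution of \eqref{feq} gives a Killing vector of \eqref{throat}, as in \cite{CGSSY}:
\be
\xi_f=\epsilon^{ab}\,\partial_bf\,D_a+f\,k .
\ee
Indeed $Y^a=\epsilon^{ab}\partial_bf$ is Killing on $AdS_2$, because $\nabla_cY_a=\epsilon_{ac}f$. The change of $A$ under $\xi_f$ is $\iota_YdA+df$, which vanishes since $\epsilon^{ab}\epsilon_{ac}=-\delta^b_c$.
\\\\
Fix $x$ and take the solution with $f(x)=1$ and $df(x)=0$. Then $\zeta=\xi_f-k$ vanishes on all of $H_x$. Its derivative there is the unit boost $\epsilon^a{}_c$, which maps $s^a$ to the future normal. For this $f$ the second property gives $Q_{\xi_f}(x)=\Phi/2\pi-q$. For a general solution, $Q_{\xi_f}(x)$ is linear in $f(x)$ and $df(x)$, because these data determine $f$. Hence there is a vector field $P^a$ on $AdS_2$ such that
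\be
Q_{\xi_f}=\left(\frac{\Phi}{2\pi}-q\right)f-P^a\partial_af\qquad\text{for all solutions of \eqref{feq}}.
\label{Qf}
\ee
Insert this in \eqref{gauss} and use \eqref{feq}:
\be
\left(\frac{\partial_b\Phi}{2\pi}-\partial_bq-P_b\right)f+\left[\left(\frac{\Phi}{2\pi}-q\right)g_{bd}-\nabla_bP_d\right]\partial^df
=\epsilon^a{}_b\,j_a\,f+\epsilon^a{}_b\,\epsilon^c{}_d\,t_{ac}\,\partial^df .
\ee
The values of $f$ and $df$ at a point are independent, so their coefficients match separately. In the coefficient of $f$ the current cancels against $\partial_bq$, leaving $P_b=\partial_b\Phi/2\pi$. In two dimensions $\epsilon^a{}_b\epsilon^c{}_d\,t_{ac}=t_{bd}-g_{bd}\,t^c{}_c$. The coefficient of $\partial^df$ then gives
\be
\nabla_b\nabla_d\Phi-g_{bd}\,(\Phi-2\pi q)=-2\pi\left(t_{bd}-g_{bd}\,t^c{}_c\right).
\label{JTtr}
\ee
Subtracting $g_{bd}$ times the trace yields the first equation of \eqref{JT}. This completes the derivation. As a check on signs, in Einstein gravity the null components of \eqref{JTtr} are the linearized Raychaudhuri equation integrated over $H$.
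\\\\
Nothing has been truncated here. The perturbation may contain every Kaluza-Klein mode, and $\Phi$ and $q$ still obey closed equations. In appendix \ref{app:lift} we prove the converse for Einstein gravity: every solution of \eqref{JT} on a causal diamond comes from a smooth $h$. So the linearized Einstein equations place no further local condition on $\Phi$ and $q$.
\\\\
As an example, take $\rho=0$, $q=0$ and null dust $T=e(v,y)\,dv^2$. This source is conserved for any angular profile $e$, and it has $j_a=0$. Equation \eqref{JTtr} is solved by $\Phi=\phi(v)R+\phi'(v)$ with $\phi'''=-2\pi t_{vv}$. Where $\phi>0$, define a boundary time $\tilde\tau$ by $\phi=\phi_\partial\,dv/d\tilde\tau$. Then
\be
\frac{d}{d\tilde\tau}\left(-\frac{\phi_\partial}{2\pi}\{v,\tilde\tau\}\right)=\left(\frac{dv}{d\tilde\tau}\right)^2\oint_H\sqrt\gamma\;e .
\ee
This is the Schwarzian energy balance of \cite{Jensen,MSY,EMV}, now valid on any rotating throat and without axisymmetry.

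\subsection{Thermodynamics}
\label{sec:thermo}

We return to a smooth family. Let $\cS(\hat r;\kappa,J)$ be the entropy functional of a surface of constant $\hat v$ and $\hat r$, so that the black hole entropy is its value at $\hat r=0$. Define
\be
C=\frac{1}{2\pi}\,\partial_{\hat r}\cS(\hat r;0,J_0)\Big|_{\hat r=0}.
\label{Cdef}
\ee
This involves only the extremal solution. For the perturbation $h$ produced by \eqref{limit}, the chain rule gives
\be
\Phi=2\pi\cA C\,(R-\rho)+\cA\rho\,\partial_\kappa\cS+\dot J\cdot\partial_J\cS,\qquad q=k\cdot\dot J,
\ee
with the derivatives taken on the extremal horizon. This perturbation is stationary and has no source. By subsection \ref{sec:JT} and \eqref{JTthermo}, $\Phi-2\pi q$ is proportional to $R$. Its constant term must therefore vanish for all $\rho$ and $\dot J$, which gives
\be
\partial_\kappa\cS=2\pi C,\qquad \partial_{J_i}\cS=2\pi k_i,\qquad \phi_\partial=2\pi\cA C .
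\label{dS}
\ee
The second relation is the known first law for extremal black holes \cite{JSSY,HSS1}. The first is the nAttractor relation between the specific heat and the extremal solution, here derived for every smooth rotating family.
\\\\
The first law gives $\partial_\kappa M=\kappa\,\partial_\kappa\cS/2\pi$ and $\partial_JM_{ext}=\mu_0$, where $M_{ext}(J)=M(0,J)$. With \eqref{dS} and Taylor's theorem,
\be
M=M_{ext}(J)+\tfrac12\tilde C\kappa^2,\qquad
M_{ext}(J_0+\Ll\,\Delta M)=M_0+\mu_0\cdot\Ll\,\Delta M-\tfrac12\tilde K\,\Delta M^2 .
\ee
Here $\tilde C$ and $\tilde K$ are smooth functions. At the extremal member they equal $C$ and the quantity $K$ defined in \eqref{CK}. The condition \eqref{ensemble} thus becomes the exact equation
\be
2\sigma\,\Delta M+\tilde K\,\Delta M^2=\tilde C\kappa^2,
\label{master}
\ee
while \eqref{dS} gives
\be
\Delta\cS=2\pi\left(C\kappa+k\cdot\Ll\,\Delta M\right)+\cO(\kappa^2+\Delta M^2).
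\label{DeltaS}
\ee

\subsubsection{JT$_\Ll$ for $\mu_0\cdot\Ll<1$}

For fixed $\sigma\neq0$ the implicit function theorem gives a unique small solution of \eqref{master}, with
\be
\Delta M=\frac{2\pi^2C\,T_H^2}{\sigma}+\cO(T_H^3),\qquad \Delta\cS=4\pi^2C\,T_H+\cO(T_H^2).
\label{bulk}
\ee
For $\sigma>0$ we take the limit \eqref{limit} with $\cA=\sigma$. As $\Delta J=\cO(\lambda^2)$, we have $q=0$, and $\phi_\partial=2\pi\sigma C$. The physical perturbation is $\lambda h$ and the physical time is $\tau=v/\lambda$. The temperature and entropy in \eqref{JTthermo} are therefore multiplied by $\lambda$, and the mass by $\lambda^2$. Using $\lambda\rho=\kappa/\sigma$ we get
\be
T^{(2)}_H=\frac{T_H}{\sigma},\qquad \Delta\cS=4\pi^2\sigma C\,T^{(2)}_H,\qquad M^{(2)}=2\pi^2\sigma C\,\big(T^{(2)}_H\big)^2 .
\ee
These agree with \eqref{bulk}. Hence JT$_\Ll$, with Schwarzian coupling $\sigma C$, gives the near extremal thermodynamics of every smooth family. For $\sigma<0$ and $C>0$, \eqref{bulk} shows that the black hole heats up by losing mass, as in superradiance.

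\subsubsection{The threshold $\mu_0\cdot\Ll=1$}
\label{sec:threshold}

Suppose now that $C>0$ and that the Hessian of $M_{ext}$ at $J_0$ is negative definite. Let $\Ll$ range over a bounded set with $\sigma\geq0$; the case $\Ll=0$ is already covered by \eqref{bulk}. The positive roots of \eqref{master} are the fixed points of
\be
\Delta M\ \mapsto\ \frac{\tilde C\kappa^2}{\sigma+\sqrt{\sigma^2+\tilde C\tilde K\kappa^2}} .
\label{map}
\ee
The sum $\sigma+\sqrt K$ has a positive lower bound, because $K\geq{\rm const}\,|\Ll|^2$ and $\sigma\to1$ as $\Ll\to0$. So \eqref{map} is $\cO(\kappa)$ uniformly. Its derivative is also $\cO(\kappa)$, since $\log\tilde C$ and $\log\tilde K$ have uniformly bounded derivatives near the extremal member. For small $\kappa$ the map is thus a contraction, and there is a unique small positive root, of size $\cO(\kappa)$. Replacing $\tilde C,\tilde K$ by $C,K$ changes \eqref{map} by a factor $1+\cO(\kappa)$. This proves \eqref{uniform}, and \eqref{DeltaS} then gives the entropy with a uniform error $\cO(\kappa^2)$.
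\\\\
The quadratic law \eqref{bulk} therefore holds only for $T_H\ll\sigma/(2\pi\sqrt{CK})$. At $\sigma=0$, \eqref{master} has two smooth branches,
\be
\Delta M=\pm\sqrt{\frac CK}\,\kappa+\cO(\kappa^2),\qquad
\Delta\cS=2\pi\left(C\pm k\cdot\Ll\sqrt{\frac CK}\right)\kappa+\cO(\kappa^2).
\label{branches}
\ee
In the limit \eqref{limit} with $\cA=1$ they have $q=\pm\,k\cdot\Ll\sqrt{C/K}\,\rho$. The entropy is still the horizon value of the dilaton \eqref{JTthermo}, but the charge now contributes at leading order. Along \eqref{ensemble} the first law reads $d\cS/dM=(1-\mu\cdot\Ll)/T_H$ exactly, with $\mu$ the angular velocities at temperature $T_H$. So at threshold
\be
\lim_{T_H\to0}\frac{1-\mu\cdot\Ll}{T_H}=2\pi\left(k\cdot\Ll\pm\sqrt{CK}\right).
\label{Tstar}
\ee
Whenever the right side is non-zero, the effective temperature $T_H/(1-\mu\cdot\Ll)$ has a finite, non-zero extremal limit.

\section{Kerr-$AdS_D$ with arbitrary spins}
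\label{sec:kerr}

Write $D=2n+1+\varepsilon\geq4$ with $\varepsilon\in\{0,1\}$, and set $\ell=1$. There are $n$ rotation parameters, with $\Xi_i=1-a_i^2>0$. There are $n+\varepsilon$ direction cosines $\nu_i$ with $\sum\nu_i^2=1$, and for even $D$ we put $a_{n+1}=0$. The metric in ingoing Kerr-Schild form is \cite{GLPP}
\begin{align}
ds^2={}&-W(1+r^2)\,dt^2+\frac UV\,dr^2+\sum_{i=1}^{n+\varepsilon}\frac{r^2+a_i^2}{\Xi_i}\,d\nu_i^2+\sum_{i=1}^{n}\frac{r^2+a_i^2}{\Xi_i}\,\nu_i^2d\varphi_i^2\nonumber\\
&-\frac{1}{W(1+r^2)}\Big(\sum_{i=1}^{n+\varepsilon}\frac{r^2+a_i^2}{\Xi_i}\,\nu_id\nu_i\Big)^2
+\frac{2m}{U}\Big(W\,dt+\frac UV\,dr-\sum_{i=1}^n\frac{a_i\nu_i^2}{\Xi_i}\,d\varphi_i\Big)^2,
\label{KS}
\end{align}
where
\be
W=\sum_{i=1}^{n+\varepsilon}\frac{\nu_i^2}{\Xi_i},\qquad
V=r^{\varepsilon-2}(1+r^2)\prod_{i=1}^n(r^2+a_i^2),\qquad
U=\frac{r^2V}{1+r^2}\sum_{i=1}^{n+\varepsilon}\frac{\nu_i^2}{r^2+a_i^2}.
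\ee
The frame does not rotate at infinity. The volume element is $\big(rU/\prod\Xi_i\big)\,dt\,dr\,d\Omega_{D-2}$. The horizon $r_+$ is the largest root of $V=2m$, and its thermodynamic quantities are \cite{GPP}
\begin{gather}
\kappa=\frac{(1+r_+^2)V'(r_+)}{2V(r_+)},\qquad \mu_i=\omega_i(r_+),\qquad \omega_i(r)\equiv\frac{a_i(1+r^2)}{r^2+a_i^2},\qquad
\cS=\frac{2\pi\hat m\,r_+}{1+r_+^2},\nonumber\\
M=\hat m\Big(\sum_{i=1}^n\frac1{\Xi_i}-\frac{1-\varepsilon}{2}\Big),\qquad J_i=\frac{\hat m\,a_i}{\Xi_i},\qquad
\hat m\equiv\frac{m\,{\rm Vol}(S^{D-2})}{4\pi G_N\prod\Xi_i}.
\label{kerrthermo}
\end{gather}

\subsection{Near horizon limits}

Introduce $x_0=r^2/(1+r^2)$ and $x_i=r^2/(r^2+a_i^2)$, so that $x_i>x_0$. Then $rV'/V=\varepsilon-2+2\sum_{i=0}^nx_i$. An extremal horizon $r_0>0$ therefore satisfies
\be
\sum_{i=0}^nx_i=1-\frac\varepsilon2 .
\label{extremal}
\ee
It follows that all $a_i$ are non-zero and that $x_0<\frac12$, i.e.\ $r_0<1$. We have $r\partial_rx_i=2x_i(1-x_i)$ and $x_i(1-x_i)=\omega_i^2\,x_0(1-x_0)$. Differentiating once more gives
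\be
\frac{V''}{V}\bigg|_{r_0}=\frac{4\,(1+|\mu_0|^2)}{(1+r_0^2)^2}>0 .
\label{Vpp}
\ee
The Kerr-Schild one-form is null, so \eqref{KS} is easily inverted. We need only
\be
\nabla r=\frac{2m}{(1+r^2)U}\Big[\partial_t+\sum_i\omega_i(r)\,\partial_{\varphi_i}+(1+r^2)\frac{V-2m}{2m}\,\partial_r\Big].
\label{gradr}
\ee
Put $\hat v=t$, $z_i=\varphi_i-\mu_it$ and $r=r_++b\,\hat r$ with $b$ a positive constant. The metric takes the form \eqref{family}, with coefficients smooth in $(r_+,a_i)$. At $\kappa=0$, \eqref{family} gives $\nabla\hat r=\Gamma^{-1}(\partial_{\hat v}-\hat rX+B\hat r^2\partial_{\hat r})$ to leading order in $\hat r$ in each component. Comparing with \eqref{gradr}, condition (b) holds with
\be
b=\frac{2V}{(1+r_0^2)V''}=\frac{1+r_0^2}{2(1+|\mu_0|^2)},\qquad
k_i=-b\,\omega_i'(r_0)=\frac{2b\,r_0\,a_i\,\Xi_i}{(r_0^2+a_i^2)^2},\qquad \Gamma=\frac{2U}{V''}.
\label{bk}
\ee
This is the throat found in \cite{LMP}.
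\\\\
For condition (a) it remains to see that $(\kappa,J)$ are good coordinates. At extremality $\partial\kappa/\partial r_+=1/b\neq0$, so $\kappa=0$ is a smooth hypersurface in parameter space. Appendix \ref{app:concave} shows that the quadratic form $\sum_id\mu_i\,dJ_i$ is negative definite on it. In particular $dJ$ annihilates no non-zero tangent vector of this hypersurface, which is what we need.

\subsection{JT$_\Ll$ coupling}

We now evaluate \eqref{Cdef} on the extremal metric. The area element of a surface of constant $t$ and $r$ is $\sqrt{-\sg}\,\sqrt{(\sg^{tr})^2-\sg^{tt}\sg^{rr}}$. By \eqref{gradr}, $\sg^{rr}=\cO((r-r_0)^2)$ and the function $U$ cancels in $\sqrt{-\sg}\,\sg^{tr}$. Thus
\be
\frac{{\rm Area}(r)}{4G_N}=\frac{2\pi\hat m\,r}{1+r^2}+\cO\big((r-r_0)^2\big)
\qquad\Longrightarrow\qquad C=b\,\hat m\,\frac{1-r_0^2}{(1+r_0^2)^2}.
\label{Ckerr}
\ee
Since $(1-\mu_ia_i)/\Xi_i=x_i$, equations \eqref{kerrthermo} and \eqref{extremal} give
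\be
\cG\equiv M_0-\mu_0\cdot J_0=\hat m\left(\tfrac12-x_0\right)=\frac{\hat m\,(1-r_0^2)}{2(1+r_0^2)}>0 .
\label{gibbs}
\ee
Combining this with \eqref{bk} and \eqref{Ckerr}, and restoring $\ell$, we obtain
\be
C=\frac{M_0-\mu_0\cdot J_0}{\ell^{-2}+|\mu_0|^2}.
\label{Cfinal}
\ee
The dimension does not appear explicitly.

\subsection{Thermodynamics}

The prediction $\partial_\kappa\cS=2\pi C$ can be checked against the near extremal solutions. Increase $r_+$ from $r_0$ at fixed $a_i$. As $V'(r_0)=0$, neither $\hat m$ nor $J_i$ changes at first order. Then \eqref{kerrthermo} gives $\delta\kappa=\delta r_+/b$ and $\delta\cS=2\pi\hat m\,(1-r_0^2)(1+r_0^2)^{-2}\,\delta r_+$, in agreement with \eqref{Ckerr}.
\\\\
For $D=4$, and for $D=5$ with $a_1=a_2$, \eqref{Cfinal} becomes
\be
C_{4}=\frac{2r_0^3(1-r_0^2)}{G_N(1-3r_0^2)(1+6r_0^2-3r_0^4)},\qquad
C_{5}=\frac{\pi r_0^4(1-r_0^2)}{G_N(1-2r_0^2)^2(1+4r_0^2)} .
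\ee
Inserted in \eqref{bulk}, these give the two cases studied in \cite{Poojary}.
\\\\
The form $\sum_id\mu_i\,dJ_i$ of appendix \ref{app:concave} is the Hessian of $M_{ext}$. Both hypotheses of subsection \ref{sec:threshold} are thus met, and \eqref{uniform}, \eqref{branches} and \eqref{Tstar} hold for every extremal Kerr-$AdS_D$ black hole with $r_0>0$. Moreover $|\mu_{0i}|\ell>1$ by \eqref{muJ}. The threshold therefore cuts through the range $\sum_i|\Ll_i|<\ell$ available to ordinary matter in $AdS$.
\\\\
In four dimensions the threshold is $\Ll=1/\mu_0$, and $K=-d\log\mu_0/dM_0$ there. From
\be
\mu_0^2=\frac{(1-r_0^2)(1+3r_0^2)}{4r_0^2},\qquad M_0=\frac{r_0(1-r_0^2)}{G_N(1-3r_0^2)^2},\qquad 0<r_0^2<\tfrac13,
\ee
we find that \eqref{Tstar} becomes
\be
\lim_{T_H\to0}\frac{1-\mu\Ll}{T_H}=\frac{2\pi r_0(1-3r_0^2)}{1+6r_0^2-3r_0^4}\left(2\pm\sqrt{\frac{2(1+3r_0^4)}{1+3r_0^2}}\right).
\ee
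This is positive on both branches. For $r_0\ll1$ it reduces to $2\pi(2\pm\sqrt2)\,r_0$. The same value follows directly from the Kerr entropy $\cS=2\pi\big(M^2+\sqrt{M^4-J^2}\big)$, in units $G_N=1$, along $\Delta J=2M_0\Delta M$.

\section{Discussions \& Conclusions}
\label{sec:disc}

The JT equations on an extremal throat are the Gauss law for its $SL(2,\mathbb{R})$ and rotational charges. This explains why the same equation has appeared in every example, however complicated the angular profile of the mode. It also turns the thermodynamic match of \cite{Poojary} into a prediction from the extremal geometry, valid for any dimension, horizon topology and number of spins. For Kerr-$AdS_D$ the coupling is \eqref{Cfinal}. The pole of $\Delta M$ at $\mu_0\cdot\Ll=1$ marks a crossover from quadratic to linear growth in $T_H$, described by \eqref{uniform}.
\\\\
These statements have definite limits. The JT equations are exact at linear order about the throat; at higher orders the non-linear gravitational terms act as further sources. The lift of appendix \ref{app:lift} is an existence result, and does not supply the explicit modes found in \cite{CGSSY,MT,LPZ}. The thermodynamics assumes a smooth family, which excludes singular extremal horizons such as those of \cite{HKS}. Near the threshold it also needs $K$, which we computed from the full solutions. We have not included Maxwell fields.
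\\\\
Finally, the factor $1/\sigma$ in \eqref{T2} arose here from the choice of throat time. Our derivation therefore does not decide whether boundary correlators show the enhanced Lyapunov exponent proposed in \cite{Poojary}. Since \eqref{JT} allows sources that carry angular momentum, it offers a starting point for that computation.

\appendix

\section{Lifting JT solutions}
\label{app:lift}

Consider Einstein gravity with any $\Lambda$, and a throat \eqref{throat} with $k\neq0$. (If $k=0$, set $q=0$ throughout.) Let $I'$ be a bounded open spacelike segment in $AdS_2$, and let $I$ be a subsegment whose closure lies in $I'$. Call their domains of dependence $\cD'$ and $\cD$. Let $T_{MN}$ be smooth and conserved on $\cD'\times H$, and let $(\Phi,q)$ be any solution of \eqref{JT} with the sources \eqref{dict}. We show that \emph{there is a smooth $h$ on $\cD\times H$ with source $T_{MN}$ and with these $\Phi$ and $q$}.
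\\\\
We use two results of Hintz (\cite{Hintz}, Theorems 1.1 and 3.4 and Remark 1.2). They concern a connected globally hyperbolic vacuum spacetime with Cauchy surface $\Sigma$, and a smooth conserved source $T$.
\begin{itemize}
\item[(H1)] If $\Sigma$ is non-compact, the linearized Einstein equations with source $T$ have a smooth solution.
\item[(H2)] If $T$ has spatially compact support and $\int_\Sigma T(u,\xi)=0$ for every Killing vector $\xi$, they have a smooth solution with spatially compact support.
\end{itemize}
Causal curves of \eqref{throat} project to causal curves of $AdS_2$, and $H$ is compact. Hence $\cD'\times H$ is globally hyperbolic, with the non-compact Cauchy surface $\Sigma=I'\times H$.
\\\\
By (H1) some perturbation has source $T$, and by subsection \ref{sec:JT} its 2d fields solve \eqref{JT}. After subtracting it we may assume $T=0$. By \eqref{Qf}, a source-free pair $(\Phi,q)$ is equivalent to the four constants
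\be
Q_k=-q,\qquad 2\pi Q_{\xi_f}=(\Phi-2\pi q)f-\nabla^a\Phi\,\partial_af .
\ee
The vectors $k$ and $\xi_f$ span a four dimensional space, so these constants extend to a linear functional $\mathcal Q$ on all Killing vectors of $\cD'\times H$. It is enough to construct a vacuum perturbation on $\cD\times H$ whose charges are $\mathcal Q$.
\\\\
Choose smooth spacetime one-forms $\psi_{in}$ and $\psi_{out}$ along $\Sigma$, compactly supported on the inner and outer sides of $I\times H$, with
\be
\int_\Sigma\psi_{in}(\xi)=\int_\Sigma\psi_{out}(\xi)=\mathcal Q(\xi)\qquad\text{for all Killing vectors }\xi .
\ee
This is possible because a Killing vector that vanishes on an open piece of a hypersurface is zero (\cite{Hintz}, Lemma 2.2). Adapting a construction of \cite{Hintz}, solve $\nabla^2w_M+R_{MN}w^N=0$ with data $w=0$ and $\nabla_uw=\psi_{in}-\psi_{out}$ on $\Sigma$, and set
\be
T'_{MN}=\nabla_Mw_N+\nabla_Nw_M-\bar\sg_{MN}\nabla\cdot w .
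\ee
The wave equation says that $T'$ is conserved. On $\Sigma$ we have $T'(u,\cdot)=\psi_{in}-\psi_{out}$, so all its total charges vanish. By finite propagation speed, $T'$ has spatially compact support and vanishes on $\cD\times H$.
\\\\
By (H2) there is a spatially compact $h'$ with source $T'$. Its charges vanish near the inner end of $I'$. Integrating the Gauss law across the support of $\psi_{in}$ gives $Q_\xi=\mathcal Q(\xi)$ on $I$, and hence on $\cD$. The restriction of $h'$ to $\cD\times H$ is the required perturbation.

\section{Concavity of the extremal mass}
\label{app:concave}

We show that $\sum_id\mu_i\,dJ_i$ is negative definite on the extremal Kerr-$AdS_D$ solutions. Thermodynamic Hessians of these black holes were studied in \cite{Dolan}, and the equal spin extremal curve in \cite{RS}; we are not aware of an earlier proof for general spins. Sums below run over $i=1,\dots,n$. Define
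\be
c=1-2x_0\in(0,1),\qquad w=\frac{c}{\sqrt{1-c^2}}=\frac{1-r_0^2}{2r_0},\qquad p_i=\frac{1-2x_i}{c},\qquad \bar n=n-1+\varepsilon\geq1 .
\ee
We have $x_i>x_0$, and \eqref{extremal} with $D\geq4$ gives $x_i+x_0<1$. Hence $|p_i|<1$. Equations \eqref{extremal}, \eqref{kerrthermo} and \eqref{gibbs} become
\be
1+\sum p_i=\frac{\bar n}{c},\qquad \mu_i^2=1+w^2(1-p_i^2),\qquad \hat J_i\equiv\frac{J_i}{\cG}=\frac{\mu_i}{w^2(1-p_i)} .
\label{muJ}
\ee
Describe a tangent vector by $\eta=d\log w$ and $\theta_i=\eta-dp_i/(1-p_i^2)$. Since $d\log c=(1-c^2)\eta$, the first relation in \eqref{muJ} gives
\be
\sum(1-p_i^2)\,\theta_i=\mathcal B\,\eta,\qquad \mathcal B=\delta+\sum(1-p_i^2),\qquad \delta=\frac{\bar n\,(1-c^2)}{c}>0 .
\label{constraint}
\ee
So the $\theta_i$ are free coordinates on the tangent space. With $e_i=(1-p_i)\eta+p_i\theta_i$, the other two relations give
\be
d\log\mu_i=\left(1-\mu_i^{-2}\right)e_i,\qquad \hat J_i\,d\mu_i=(1+p_i)\,e_i,\qquad d\log\hat J_i=-\theta_i-\frac{e_i}{\mu_i^2},
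\ee
with no sum on $i$. At zero temperature the first law implies $d\cG=-J\cdot d\mu$. Therefore
\be
-\frac1\cG\sum d\mu_i\,dJ_i=\sum(1+p_i)\,e_i\theta_i+\sum\frac{(1+p_i)\,e_i^2}{\mu_i^2}+\Big(\sum(1+p_i)\,e_i\Big)^2 .
\label{hessian}
\ee
On the tangent vector with $dJ=\Ll$ this equals $K/\cG$. The last two terms are non-negative, so it suffices to show that the first is positive definite. By \eqref{constraint} the first term is
\be
\mathcal P=\sum p_i(1+p_i)\,\theta_i^2+\frac1{\mathcal B}\Big(\sum(1-p_i^2)\,\theta_i\Big)^2 .
\ee
By \eqref{extremal}, at most one $x_i$ can be $\geq\frac12$, and only if $\varepsilon=0$. Thus at most one $p_i$ is non-positive. If none is negative, $\mathcal P$ is plainly positive definite.
\\\\
It remains to treat $p_1<0$, for which $\bar n=n-1$. The form $\mathcal P$ is positive definite on the hyperplane $\theta_1=0$, so it is enough to show that its determinant is positive. Its matrix is diagonal plus rank one, which gives
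\be
\det\mathcal P=\frac1{\mathcal B}\Big(\delta+\sum\frac{1-p_i^2}{p_i}\Big)\prod p_i(1+p_i).
\label{det}
\ee
The product is negative, and we must show that the bracket is negative too. On $0\leq s<1$ let
\be
F(s)=\frac1{1-s}-(1-s)=2s+s^2+s^3+\dots
\ee
This function is superadditive and satisfies $F(s)\geq2s$. The bracket in \eqref{det} equals $\delta+\sum_{i\geq2}F(1-p_i)-F(1+p_1)$. The first relation in \eqref{muJ} can be written as
\be
1+p_1=\frac{\bar n(1-c)}{c}+\sum_{i\geq2}(1-p_i),
\ee
with all terms positive. Hence
\be
F(1+p_1)\ \geq\ \frac{2\bar n(1-c)}{c}+\sum_{i\geq2}F(1-p_i)\ >\ \delta+\sum_{i\geq2}F(1-p_i),
\ee
where the last step uses $1+c<2$. So $\det\mathcal P>0$, and \eqref{hessian} is positive definite in all cases.

\end{document}
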